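\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PP}{\mathbf P}
\newcommand{\AAA}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gaff}{G_{\rm aff}}

\begin{document}

\title[Maximal modality]{The maximal modality of orbit closures\\ and of birational models\\ of algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.\,L.\,Popov classified the connected affine algebraic groups whose orbit closures all contain finitely many orbits. For every connected algebraic group $G$ and every irreducible $G$-variety $X$, in any characteristic, we compute the largest modality of a $G$-variety equivariantly birational to $X$. For affine $G$ it is either the complexity of $X$ or the complexity minus one, and the orbits in $X$ of finitely many solvable subgroups decide which. This extends Akhiezer's theorem beyond reductive groups and characterizes the homogeneous spaces whose embeddings all have finitely many orbits. It also determines, for each $G$, the largest modality of a $G$-orbit closure. Popov's theorem is the case where this number is zero.
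\end{abstract}

\maketitle

\section{Introduction}

The boundary of an orbit of an algebraic group $G$ may contain continuous families of orbits. The largest number of parameters in a family of orbits of a $G$-variety $X$ is its modality $\md(G:X)$; see \cite[5.2]{PV94}. Modality is not a birational invariant. For irreducible $X$ one therefore considers
\[
m(G:X):=\max_{X'}\md(G:X'),
\]
where $X'$ runs through the $G$-varieties equivariantly birational to $X$. For $X=G/H$ these are the equivariant open embeddings, and $m(G:G/H)=0$ means that each of them has finitely many orbits.

The oldest example is that of a torus, for which $m(G:G/H)$ is always zero \cite{TE73}.

The next is that of a reductive group in characteristic zero. Here $m(G:G/H)=0$ if and only if $G/H$ is spherical \cite{LV83}, \cite{A85}. More generally, $m(G:X)$ equals the complexity of $X$, i.e., the minimal codimension of an orbit of a Borel subgroup. The upper bound is due to Vinberg \cite{V86} (and to Knop \cite{Kn95} in any characteristic), and the equality to Akhiezer \cite{A88}. For affine embeddings of $G/H$ with $G$ and $H$ reductive, Arzhantsev and Timashev \cite{AT00} showed that the largest modality is zero, the complexity, or the complexity minus one.

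For non-reductive $G$, finiteness holds whenever a Levi subgroup acts spherically on $G/H$. Such spaces are studied by Pezzini in \cite{Pe14}, and in \cite{Pe26} he extends the theory of spherical embeddings to non-reductive groups. The action of $\Ga$ on itself shows that this condition is not necessary. The result closest to ours is that of Popov \cite{P17}. For a connected affine group $G$, he proved the equivalence of three properties: all orbit closures have finitely many orbits; the modality of every irreducible $G$-variety equals the codimension of its general orbit; $G$ is a torus or the product of a torus and $\Ga$.

Our first result measures, for every group, how far these properties fail. Let $B=T\ltimes U$ be a maximal connected solvable affine subgroup of $G$, with $T$ a torus and $U$ unipotent. Put $\varepsilon(G)=0$ if some cocharacter of $T$ is positive on all weights of $T$ in $\Lie U$, and $\varepsilon(G)=1$ otherwise.

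\begin{theorem}\label{t1}
Let $G$ be a connected algebraic group, not necessarily affine. Each of the following numbers equals $\dim U-\varepsilon(G)$:
\begin{enumerate}[\rm(i)]
\item the largest modality of the closure of a $G$-orbit in a $G$-variety;
\item the largest value of $\md(G:X)-(\dim X-\max_{x\in X}\dim Gx)$ for an irreducible $G$-variety $X$.
\end{enumerate}
Both are attained on an equivariant open embedding of $G$ itself.
\end{theorem}

This number is zero exactly when $U$ is trivial, or is one-dimensional and centralized by $T$. For affine $G$, the group $B$ is then nilpotent, so $G=B$, and we recover Popov's theorem.

Theorem \ref{t1} follows from a formula valid for each action separately. Let $G$ be affine. If $G$ has a Levi subgroup $L$, as it always does in characteristic zero, let $c(G:X)$ be the complexity of $X$ as an $L$-variety. Section \ref{s4} defines $c(G:X)$ without this assumption. For a regular cocharacter $\lambda$ of $T$, let $P(\lambda)$ be the solvable group of all $g\in G$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Our central result, Theorem \ref{main}, is
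\[
m(G:X)=\max\Big\{c(G:X)-1,\ \max_\lambda\md(P(\lambda):X)\Big\}.
\]
The right-hand side involves no search through birational models. For reductive $G$, the $P(\lambda)$ are Borel subgroups and the formula is Akhiezer's theorem. The following is an immediate special case.

\begin{theorem}\label{t2}
Let $G$ be a connected affine algebraic group and $H$ a closed subgroup. The following properties are equivalent:
\begin{enumerate}[\rm(i)]
\item every equivariant open embedding of $G/H$ has finitely many orbits;
\item $c(G:G/H)\leqslant1$, and $P(\lambda)$ has finitely many orbits in $G/H$ for every regular $\lambda$.
\end{enumerate}
\end{theorem}

Some of our tools have earlier sources. Producing boundary orbits as limits along curves comes from \cite{LV83} and \cite{A88}. Contractions of actions were developed for reductive groups in \cite{P86}. Passing from a component of a degeneration to a divisor on a birational model is familiar from the theory of test configurations \cite{BHJ17}.

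Sections \ref{s2} and \ref{s3} fix notation and recall facts on modality. Section \ref{s4} states the central result. Sections \ref{s5} and \ref{s6} prepare its proof, which is given in Section \ref{s7}. Section \ref{s8} treats solvable and non-affine groups and proves Theorem \ref{t1}.

\section{Conventions, notation, and terminology}\label{s2}

The ground field $k$ is algebraically closed, of any characteristic. Varieties are reduced and separated, but may be reducible. Algebraic groups and their subgroups are smooth, and actions are regular. Unless stated otherwise, limits are taken as $t\to0$, and $G$ is a connected affine group with unipotent radical $N$ and Borel subgroup $B=T\ltimes U$.

For a cocharacter $\lambda$ of $G$, the group $P(\lambda)$ is defined as above. The map $g\mapsto\lim\lambda(t)g\lambda(t)^{-1}$ projects it onto the centralizer $C(\lambda)$ of $\lambda$, with kernel $U(\lambda)$. These groups are connected. The Lie algebras of $P(\lambda)$, $C(\lambda)$, $U(\lambda)$ are the parts of $\Lie G$ of $\lambda$-weight $\geqslant0$, $=0$, $>0$; see \cite[2.1]{CGP}. In particular,
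\begin{equation}\label{dimP}
\dim G=\dim P(\lambda)+\dim U(-\lambda).
\end{equation}
A cocharacter of $T$ is \emph{regular} if it is orthogonal to no nonzero weight of $T$ in $\Lie G$. The image of $P(\lambda)$ in $G/N$ is then a Borel subgroup. For cocharacters of $T$, an inclusion between the Lie algebras of two groups $P(\lambda)$ implies the inclusion of the groups. So there are finitely many of them, and each contains one with regular $\lambda$.

An \emph{embedded} $G$-variety is a closed $G$-stable subvariety of $\PP(V)$, where $V$ is a finite-dimensional $G$-module. We use two classical results.

\smallskip
(S) \cite{Su74}. Every irreducible $G$-variety is the image, under a birational $G$-morphism, of a stable open subset of an irreducible embedded $G$-variety. A normal variety with a torus action is covered by stable affine open subsets. Consequently, a torus action has finitely many stabilizers, and on an irreducible variety the general stabilizer is the kernel.

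\smallskip
(BB) \cite[Thm.~4.1]{BB73}. Let $\Gm$ act on a smooth variety $Y$, and let $F$ be a connected component of the fixed locus. The points whose limit exists and lies in $F$ form a smooth irreducible locally closed subvariety $W$. The limit map $W\to F$ is a bundle of affine spaces. For $y\in F$ one has $T_yF=(T_yY)_0$ and $T_yW=(T_yY)_{\geqslant0}$, where subscripts indicate weights.

\section{Modality}\label{s3}

Let $H$ be a connected algebraic group. For an irreducible $H$-variety $Y$ put
\[
d(H:Y):=\dim Y-\max_{y\in Y}\dim Hy=\operatorname{tr\,deg}_k k(Y)^H.
\]
For any $H$-variety $Y$, the modality $\md(H:Y)$ is the maximum of $d(H:Z)$ over the closed irreducible stable subvarieties $Z$. Equivalently, it is $\max_j(\dim Y_j-j)$, where $Y_j$ is the union of the $j$-dimensional orbits. It vanishes if and only if there are finitely many orbits. The following properties come directly from the definitions and the semicontinuity of orbit dimension.

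\begin{enumerate}[\rm(M1)]
\item For a dominant equivariant rational map $Y\dashrightarrow Y'$ of irreducible varieties,
$d(H:Y')\leqslant d(H:Y)\leqslant d(H:Y')+\dim Y-\dim Y'$.
\item For a surjective equivariant morphism $Y\to Y'$, one has $\md(H:Y')\leqslant\md(H:Y)$.
\item For an irreducible stable subvariety $Z$ of an irreducible $Y$, one has $d(H:Z)\geqslant d(H:Y)-\codim Z$.
\item Restricting the action to a connected subgroup does not decrease $d$ or $\md$. Both are additive for the action of $H\times H'$ on $Y\times Y'$.
\item Let $H'\subseteq H$ be connected and $Z\subseteq Y$ be irreducible and $H'$-stable, with $HZ$ dense in $Y$. Then restriction embeds $k(Y)^H$ in $k(Z)^{H'}$, so $d(H:Y)\leqslant d(H':Z)$.
\end{enumerate}

We also need the theorem of Vinberg \cite{V86} and Knop \cite[Thm.~2.2]{Kn95}.

\smallskip
(V) If $H$ is connected reductive with Borel subgroup $B_H$, then $\md(B_H:Y)=d(B_H:Y)$ for every irreducible $H$-variety $Y$.

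\smallskip
A \emph{model} of an irreducible $G$-variety $X$ is an irreducible $G$-variety equivariantly birational to $X$. Any two models share a dense open stable subset. By (S) and (M2), the number $m(G:X)$ is attained on an embedded model. If $Z$ is a proper closed irreducible stable subvariety of a model, then the normalized blow-up of $Z$ contains a stable prime divisor dominating $Z$. Hence
\begin{equation}\label{attain}
m(G:X)=d(G:D)
\end{equation}
for some irreducible stable $D$ of codimension at most one in a normal projective model.

\begin{lemma}\label{zar}
Let $G$ be any connected algebraic group. Let $\varphi\colon Y\dashrightarrow X$ be a dominant equivariant rational map of irreducible $G$-varieties, with $Y$ normal and $X$ complete, and let $E\subset Y$ be a stable prime divisor. Then there is a complete normal model $X'$ of $X$ in which the closure of $\varphi(E)$ has codimension at most one.
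\end{lemma}

\begin{proof}
A rational map from $Y$ to a complete variety is defined at the general point of $E$. Blow up the closure of $\varphi(E)$, and repeat. By Zariski's lemma \cite[Lem.~2.45]{KM98}, after finitely many steps this closure has codimension at most one. All centers are stable, so the action lifts. Finally, normalize.
\end{proof}

\section{Main result: formulation}\label{s4}

In positive characteristic $G$ need not have a Levi subgroup. We therefore define complexity by degenerating $X$ to a variety on which $N$ acts trivially.

Let $\rho\colon G\to{\rm GL}(V)$ be a representation. A cocharacter $\gamma$ of ${\rm GL}(V)$ is a grading $V=\bigoplus V_i$. Call it \emph{admissible} if all the subspaces $V_{\geqslant i}$ are submodules. Equivalently, $\lim\gamma(t)\rho(g)\gamma(t)^{-1}$ exists for all $g\in G$. These limits define a new $G$-module structure $V_\gamma$ on $V$, the associated graded module. Call $\gamma$ \emph{contracting} if, moreover, $N$ acts trivially on $V_\gamma$. Splitting a composition series of $V$ gives a contracting cocharacter.

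Let $X\subseteq\PP(V)$ be an embedded $G$-variety and let $\gamma$ be admissible. Put
\[
\mathcal X:=\overline{\{(\gamma(t)x,t)\mid x\in X,\ t\neq0\}}\subseteq\PP(V)\times\AAA^1.
\]
The group $G$ acts on $\mathcal X$ by $g(y,t)=(\gamma(t)\rho(g)\gamma(t)^{-1}y,t)$. The part $t\neq0$ is equivariantly isomorphic to $X\times\Gm$, with trivial action on the second factor. The reduced fiber over $0$ is an embedded $G$-variety $X_\gamma\subseteq\PP(V_\gamma)$. It is the zero set of an initial ideal of any homogeneous ideal defining $X$.

\begin{definition}
The \emph{complexity} $c(G:X)$ of an irreducible $G$-variety $X$ is $\md(B:X'_\gamma)$, where $X'$ is an embedded model of $X$ and $\gamma$ is contracting.
\end{definition}

In Section \ref{s5} we show that this does not depend on the choices, and that it agrees with the definition in the Introduction when a Levi subgroup exists.

\begin{theorem}\label{main}
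Let $G$ be a connected affine algebraic group and $X$ an irreducible $G$-variety. Then $m(G:X)\leqslant c(G:X)$ and
\[
m(G:X)=\max\Big\{c(G:X)-1,\ \max_\lambda\md(P(\lambda):X)\Big\},
\]
where $\lambda$ runs through the regular cocharacters of $T$.
\end{theorem}

For solvable groups the answer depends only on the group and on $\dim X$.

\begin{theorem}\label{solv}
If a connected solvable affine group $G$ acts with finite kernel on an irreducible variety $X$, then
$m(G:X)=\dim X-\dim T-\varepsilon(G)$.
\end{theorem}

\begin{remarks}\

1. Let $\operatorname{char}k\neq2$ and $n\geqslant2$, and let $G={\rm SO}_n\ltimes k^n$ act on $X=k^n$ by motions. The level sets of the quadratic form are spherical for ${\rm SO}_n$, so $c(G:X)=1$. For regular $\lambda$, the group $P(\lambda)$ contains $T$ and the translations by $(k^n)_{\geqslant0}$. The weights of $T$ in $k^n/(k^n)_{\geqslant0}$ are linearly independent, so $P(\lambda)$ has finitely many orbits. Thus every equivariant embedding of Euclidean space has finitely many orbits, although it is not spherical under a Levi subgroup.

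2. In Theorem \ref{main}, $\md(P(\lambda):X)$ cannot be replaced by $d(P(\lambda):X)$. Let $G={\rm SL}_2\ltimes(k^2)^*$ act on $X=(k^2\setminus0)\times k$ by $(g,f)(v,z)=(gv,z+f(gv))$. Then $c(G:X)=1$. For regular $\lambda$, the group $P(\lambda)$ is generated by the stabilizer in ${\rm SL}_2$ of a line $\ell$ and by the linear forms vanishing on $\ell$. It has a dense orbit, but infinitely many orbits in $(\ell\setminus0)\times k$. Accordingly $m(G:X)=1$: in the embedding $k^2\times k$, the line $0\times k$ is pointwise fixed.
\end{remarks}

\section{Auxiliary results: complexity}\label{s5}

\subsection{Independence of the cocharacter}
The family $\mathcal X\to\AAA^1$ is flat. If $X$ is irreducible, then so is $\mathcal X$, and the components of $X_\gamma$ are divisors in it. The operation $X\mapsto X_\gamma$ preserves inclusions and finite unions. Fiber products of flat families are flat, so for the Segre embedding
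\begin{equation}\label{prod}
(X\times X')_{\gamma\otimes\gamma'}=X_\gamma\times X'_{\gamma'}.
\end{equation}

\begin{lemma}\label{red}
Let $H$ be a connected reductive group with Borel subgroup $B_H$. For every embedded $H$-variety $X$ and admissible $\gamma$, one has $\md(B_H:X_\gamma)=\md(B_H:X)$.
\end{lemma}

\begin{proof}
We may assume that $X$ is irreducible. By (V), $\md(B_H:X)$ equals $d:=d(B_H:X)$. As $d(B_H:\mathcal X)=d+1$, (M3) gives $\md(B_H:X_\gamma)\geqslant d$.

Now consider the family attached to $X\times X$ and $\gamma\otimes\gamma$. Its total space is an irreducible $(H\times H)$-variety whose general $(B_H\times B_H)$-orbits have codimension $2d+1$. By \eqref{prod} it contains $X_\gamma\times X_\gamma$. Thus (V) and (M4) give $2\md(B_H:X_\gamma)\leqslant2d+1$, whence $\md(B_H:X_\gamma)\leqslant d$.
\end{proof}

\begin{proposition}\label{indep}
Let $X\subseteq\PP(V)$ be an embedded $G$-variety.
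\begin{enumerate}[\rm(a)]
\item The number $c(X,V):=\md(B:X_\gamma)$ is the same for all contracting $\gamma$.
\item For every admissible $\delta$, one has $c(X_\delta,V_\delta)=c(X,V)$.
\item The number $c(X,V)$ is unchanged if $V$ is replaced by a module containing it, or if $X$ is replaced by a Veronese image.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be contracting and $\delta$ admissible. Another splitting of the filtration defined by $\gamma$ has the form $u\gamma u^{-1}$ with $\lim\gamma(t)u\gamma(t)^{-1}=1$, and $u$ identifies the resulting pairs $(X_\gamma,V_\gamma)$. The same holds for $\delta$. Two filtrations of a vector space have a common splitting, so we may assume that $\gamma$ and $\delta$ commute.

With respect to the resulting bigrading, no nonzero block of $\rho(g)$ lowers either degree. For $g\in N$, every nonzero block of $\rho(g)-1$ raises the $\gamma$-degree. Hence $\eta=a\gamma+b\delta$ is admissible for all integers $a,b\geqslant0$ and contracting for $a>0$. Moreover, $V_\eta$ is the same module for all $a,b>0$.

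We use two standard facts on initial ideals \cite[Chs.~1, 2]{St96}. First, finitely many rational rays cut the quadrant $a,b\geqslant0$ into open sectors, on each of which $X_\eta$ is constant. Secondly, for $\eta'\in\{\gamma,\delta\}$ and $n\gg0$,
\begin{equation}\label{grob}
(X_\eta)_{\eta'}=X_{n\eta+\eta'}.
\end{equation}
The block description shows that $\eta'$ is admissible for $V_\eta$ and that $(V_\eta)_{\eta'}=V_{n\eta+\eta'}$. So \eqref{grob} is an equality of $G$-varieties.

Put $f(\eta)=\md(B:X_\eta)$. If $a>0$, then $G$ acts on $V_\eta$ through the reductive group $G/N$, and Lemma \ref{red} gives $f(\eta)=f(n\eta+\eta')$. Thus the value of $f$ on a ray with $a>0$ equals its values on the adjacent sectors. Consequently $f$ is constant for $a>0$. Taking $\eta=\delta$ and $\eta'=\gamma$ in \eqref{grob}, we obtain
\[
\md(B:(X_\delta)_\gamma)=f(n\delta+\gamma)=\md(B:X_\gamma).
\]
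If $\delta$ is contracting, the left-hand side is $\md(B:X_\delta)$ by Lemma \ref{red}. This proves (a). In general $\gamma$ is contracting for $V_\delta$, which proves (b).

For (c), in the first case split a composition series passing through $V$. In the second, use the cocharacter induced by $\gamma$ on $V^{(n)}:=(S^nV^*)^*$.
\end{proof}

\subsection{Birational invariance}

\begin{lemma}\label{lin}
Let $X\subseteq\PP(V)$ be an irreducible embedded $G$-variety, $V'$ a $G$-module, and $\varphi\colon X\dashrightarrow\PP(V')$ an equivariant rational map. There are $n\geqslant1$, a $G$-module $V''$, and a $G$-linear map $\pi\colon V^{(n)}\to V'\otimes V''$ that induces on the Veronese image of $X$ a rational map of the form
$(\varphi,\psi)\colon X\dashrightarrow\PP(V')\times\PP(V'')$.
\end{lemma}

\begin{proof}
Let $R$ be the space of homogeneous polynomial maps $r\colon V\to V'$ of degree $n$ such that $r(v)$ lies on the line $\varphi([v])$ whenever $\varphi$ is defined at $[v]\in X$. It is a submodule of $S^nV^*\otimes V'$. Choose $n$ so that some $r\in R$ does not vanish identically on $X$. Put $V''=R^*$, and let $\pi$ send the Veronese image of $v$ to the element $r\mapsto r(v)$ of $\operatorname{Hom}(R,V')$. For general $[v]\in X$ this element has rank one and image $\varphi([v])$.
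\end{proof}

\begin{proposition}\label{bir}
Let $X\subseteq\PP(V)$ and $X'\subseteq\PP(V')$ be irreducible embedded $G$-varieties. If there is a dominant equivariant rational map $X\dashrightarrow X'$, then $c(X',V')\leqslant c(X,V)$. In particular, $c(G:X)$ is well defined.
\end{proposition}

\begin{proof}
By Lemma \ref{lin} and Proposition \ref{indep}(c), we may assume that there is a $G$-linear map $\pi\colon V\to V'\otimes V''$ with the following property: the closure $X''$ of the image of $X$ lies in $\PP(V')\times\PP(V'')$ and projects onto $X'$.

Choose contracting $\gamma'$, $\gamma''$ for $V'$, $V''$. Then $\gamma'\otimes\gamma''$ is contracting. By properness, $X''_{\gamma'\otimes\gamma''}$ projects onto $X'_{\gamma'}$. So (M2) gives $c(X',V')\leqslant c(X'',V'\otimes V'')$.

Embed $V$ in $V^+=V\oplus(V'\otimes V'')$ as the graph of $\pi$. Let $\delta(t)$ act as $t$ on the first summand and trivially on the second. Then $\delta$ commutes with $G$, and $X''\subseteq X_\delta$. By Proposition \ref{indep},
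\[
c(X'',V'\otimes V'')=c(X'',V^+)\leqslant c(X_\delta,V^+)=c(X,V^+)=c(X,V).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop}
For every irreducible $G$-variety $X$:
\begin{enumerate}[\rm(a)]
\item $m(G:X)\leqslant c(G:X)$;
\item $c(G\times G:X\times X)=2c(G:X)$;
\item $c(G:X)\geqslant\dim X-\dim B/N$;
\item if $L\subseteq G$ is connected reductive, $G=LN$, and $B_L$ is a Borel subgroup of $L$, then $c(G:X)=d(B_L:X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $X$ by an arbitrary embedded model, and let $\gamma$ be contracting. Let $Z\subseteq X$ be closed, irreducible and stable. Applying (M3) to the family attached to $Z$, and then (M4), we get
\[
d(G:Z)\leqslant\md(G:Z_\gamma)\leqslant\md(B:X_\gamma).
\]
This proves (a). Part (b) follows from \eqref{prod} and (M4). Part (c) holds because $\dim X_\gamma=\dim X$ and $N$ acts trivially on $X_\gamma$. In (d), the images of $B$ and $B_L$ in $G/N$ are conjugate. Hence $c(G:X)=\md(B_L:X_\gamma)$, which equals $d(B_L:X)$ by Lemma \ref{red} and (V).
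\end{proof}

\section{Auxiliary results: one-parameter subgroups}\label{s6}

\subsection{From orbits of $P(\lambda)$ to orbits in the boundary}

\begin{lemma}\label{sub}
If $Z$ is a closed irreducible stable subvariety of an irreducible embedded $G$-variety $X$, then $m(G:Z)\leqslant m(G:X)$.
\end{lemma}

\begin{proof}
Let $Z'$ be an embedded model of $Z$, and apply Lemma \ref{lin} to $Z\dashrightarrow Z'$. The linear map $\pi$ gives an equivariant rational map on $X$, defined at the general point of $Z$. The closure $X'$ of its graph is a model of $X$. It contains the closure of the graph over $Z$, which projects onto $Z'$. By (M2), $\md(G:Z')\leqslant\md(G:X')$.
\end{proof}

\begin{proposition}\label{lower}
For every irreducible $G$-variety $X$ and every cocharacter $\lambda$ of $G$, one has $\md(P(\lambda):X)\leqslant m(G:X)$.
\end{proposition}

\begin{proof}
Write $P=P(\lambda)$ and $U^-=U(-\lambda)$. By (S) and (M2), we may assume that $X$ is embedded. Let $W\subseteq X$ be closed, irreducible and $P$-stable. We must show that $d(P:W)\leqslant m(G:X)$. By Lemma \ref{sub}, we may assume that $GW$ is dense in $X$.

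Let $W_0$ be the smooth locus of $W$, and let $G$ act on $G\times W_0\times\AAA^1$ by left translations of the first factor. Apply Lemma \ref{zar} to
\[
\varphi\colon G\times W_0\times\AAA^1\dashrightarrow X,\qquad(g,x,t)\mapsto g\lambda(t)x,
\]
and to the divisor $t=0$. We obtain a complete normal model $X'$ in which the image of this divisor is dense in a closed stable subvariety $D$ with $\codim D\leqslant1$. Since $GW$ is dense, $W$ meets the common stable open subset of $X$ and $X'$. We replace $W$ by its proper transform in $X'$.

The domain of definition of $\varphi$ is $G$-stable. Hence $x\mapsto\varphi(e,x,0)=\lim\lambda(t)x$ is a morphism from a dense open subset of $W$ to $D$, and the $G$-translates of its image are dense in $D$. So a general $x\in W$ and its limit $y$ have the following properties:
\begin{itemize}
\item $\dim Px=\dim W-d(P:W)$, and $x\notin D$ if $D\neq X'$;
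\item $\dim Gy=\dim D-d(G:D)$, and $X'$ is smooth at $y$.
\end{itemize}

By (S), the $\lambda$-fixed point $y$ has a $\lambda$-stable affine open neighborhood $A$. Say that $f\in k[A]$ has weight $j$ if $f(\lambda(t)a)=t^jf(a)$. The differentials of the functions of weight $j$ vanishing at $y$ span the dual of $(T_yX')_j$.

A general point of $W$ has its limit in $A$, and so lies in $A$. Therefore the functions of negative weight vanish on $W\cap A$. As $y\in W$, this gives $\dim W\leqslant\dim(T_yX')_{\geqslant0}$. Every point of $U^-y$ tends to $y$ as $t\to\infty$, and so lies in $A$. Therefore the functions of weight $\geqslant0$ vanishing at $y$ vanish on $U^-y$. This gives $\dim U^-y\leqslant\dim(T_yX')_{<0}$. Adding, we get
\begin{equation}\label{tang}
\dim W+\dim U^-y\leqslant\dim X'.
\end{equation}

The identity component of $G_y$ contains the image of $\lambda$. Applying \eqref{dimP} to this group and to $G$, we get
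\begin{equation}\label{orb}
\dim Gy=\dim Py+\dim U^-y.
\end{equation}
Finally, $Py\subseteq\overline{Px}$. If $D\neq X'$, these two orbits differ, because only $Py$ lies in $D$. In either case $\dim Px\geqslant\dim Py+\codim D$. Together with \eqref{tang} and \eqref{orb}, this yields
\begin{align*}
d(P:W)&\leqslant\dim X'-\dim U^-y-\dim Py-\codim D\\
&=\dim D-\dim Gy=d(G:D)\leqslant m(G:X).\qedhere
\end{align*}
\end{proof}

\subsection{From orbits in the boundary to orbits of $P(\lambda)$}

\begin{proposition}\label{upper}
If $m(G:X)=c(G:X)$, then some cocharacter $\lambda$ of $T$ satisfies $\md(P(\lambda):X)\geqslant c(G:X)$.
\end{proposition}

\begin{proof}
Put $c=c(G:X)$. By \eqref{attain}, some normal model $X'$ contains an irreducible stable $D$ of codimension at most one with $d(G:D)=c$. If $D$ meets a common stable open subset of $X$ and $X'$, take $\lambda=0$. Otherwise $D$ is a divisor. After removing from $X'$ a closed stable subset not containing $D$, we may assume that $X'$ and $D$ are smooth and that $X'\setminus D$ is an open subset of $X$.

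Let $\mathcal N$ be the normal bundle of $D$. For $y\in D$, the identity component $G_y^0$ acts on the line $\mathcal N_y$ by a character. We claim that the set $D_1$ of points where this character is nontrivial is dense in $D$.

Suppose not, and blow up $D\times D$ in $X'\times X'$. The exceptional divisor $E$ has fiber $\PP(\mathcal N_y\oplus\mathcal N_{y'})$ over $(y,y')$. For general $(y,y')$, the group $G_y^0\times G_{y'}^0$ acts trivially on this fiber. Hence $d(G\times G:E)=2c+1$. But Proposition \ref{prop}(a),(b) gives $m(G\times G:X\times X)\leqslant2c$. This contradiction proves the claim.

A nontrivial character of a connected affine group is nontrivial on some torus. So the orbit of each point of $D_1$ contains a point $y$ such that $T_y^0$ acts nontrivially on $\mathcal N_y$. Only finitely many subtori occur as $T_y^0$. Hence there are a subtorus $S\subseteq T$ and a component $F_0$ of $D^S$ such that $GF_0$ is dense in $D$ and $S$ acts on $\mathcal N|_{F_0}$ by a nontrivial character. Choose a cocharacter $\lambda$ of $S$ that is positive on this character.

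Let $F$ be the component of the $\lambda$-fixed locus of $X'$ containing $F_0$, and let $W\to F$ be the bundle given by (BB). For $y\in F_0$ we have $(T_yX')_0=(T_yD)_0$ and $(T_yX')_{\geqslant0}\not\subseteq T_yD$. Thus $F\subseteq D$ and $W\not\subseteq D$. The connected group $C(\lambda)$ preserves $F$. For $p\in P(\lambda)$ and $x\in W$,
\[
\lim\lambda(t)px=\big(\lim\lambda(t)p\lambda(t)^{-1}\big)\big(\lim\lambda(t)x\big).
\]
So $W$ is $P(\lambda)$-stable, and $W\to F$ is equivariant for the projection $P(\lambda)\to C(\lambda)$. By (M1) and (M5),
\[
d(P(\lambda):W)\geqslant d(C(\lambda):F)\geqslant d(G:D)=c.
\]
The dense open subset $W\setminus D$ of $W$ lies in $X$, which completes the proof.
\end{proof}

\section{Main result: proof}\label{s7}

We prove Theorem \ref{main}. Write $m=m(G:X)$ and $c=c(G:X)$, and let $q$ be the maximum of $\md(P(\lambda):X)$ over the regular $\lambda$.

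\smallskip
1. Propositions \ref{lower} and \ref{prop}(a) give $q\leqslant m\leqslant c$.

\smallskip
2. We show that $m\geqslant c-1$. Both numbers are birational invariants, so in this step we may assume that $X$ is embedded. Let $\gamma$ be contracting. By (V) for $G/N$, some irreducible component $X_1$ of $X_\gamma$ has $d(B:X_1)=c$. Let $Y$ be the normalization of $\mathcal X$, and let $E\subset Y$ be a prime divisor over $X_1$. The map $E\to X_1$ is finite. Hence $d(B:E)=c$, and the connected group $N$ acts trivially on $E$.

Apply Lemma \ref{zar} to $E$ and to the equivariant rational map $Y\dashrightarrow X$ given by $(y,t)\mapsto\gamma(t)^{-1}y$. We obtain a model $X'$ and a stable subvariety $D\subseteq X'$ dominated by $E$, with $\dim D\geqslant\dim X-1=\dim E-1$. Then $N$ acts trivially on $D$, and $d(B:D)\geqslant c-1$ by (M1).

For regular $\lambda$, the images of $P(\lambda)$ and $B$ in $G/N$ are conjugate. So $d(P(\lambda):D)\geqslant c-1$. Proposition \ref{lower}, applied to $X'$, now gives $m\geqslant c-1$.

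\smallskip
3. If $m=c-1$, then $m=\max\{c-1,q\}$ by step 1. If $m=c$, Proposition \ref{upper} provides $\lambda$ with $\md(P(\lambda):X)\geqslant c$. The group $P(\lambda)$ contains $P(\lambda')$ for some regular $\lambda'$, so $q\geqslant c$ by (M4). Hence $q=c$, and again $m=\max\{c-1,q\}$. \qed

\section{Applications}\label{s8}

\subsection{Solvable groups: proof of Theorem \ref{solv}}
Here $G=T\ltimes U$. By Proposition \ref{prop}(d) and (S), $c:=c(G:X)=\dim X-\dim T$. If $\varepsilon(G)=0$, then $P(\lambda)=T$ for some regular $\lambda$, so $m(G:X)=c$. In view of Theorem \ref{main}, it remains to show that $m(G:X)=c$ implies $\varepsilon(G)=0$. We use induction on $\dim T$.

If $T$ is trivial, then $m(G:X)=\dim X$. This forces the action to be trivial, so $G$ is trivial.

Let $\dim T>0$. Some normal model $X'$ has a stable prime divisor $D$ with $d(G:D)=c$. This follows from \eqref{attain} unless $d(G:X)=c$. In that case, take a complete model on which a rational quotient map is a morphism. By Borel's fixed point theorem, each fiber contains a $G$-fixed point. So the fixed locus has a component of dimension at least $c$, and the normalized blow-up of this component gives $D$. Shrinking $X'$, we may assume that $X'$ and $D$ are smooth.

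By (M4) and (V), $d(T:D)=c$. So the identity component $S$ of the kernel of the action of $T$ on $D$ is one-dimensional. As $S$ acts nontrivially on $X'$, some cocharacter $\lambda$ of $S$ has positive weight on the normal bundle of $D$. By (BB), the points with limit in $D$ form a $P(\lambda)$-stable open subset $W$, which is an $\AAA^1$-bundle over $D$.

Let $H\subseteq P(\lambda)$ be a connected unipotent subgroup fixing $D$ pointwise. For $h\in H$, the element $\lim\lambda(t)h\lambda(t)^{-1}$ also fixes $D$ pointwise. So $H$ preserves each fiber of $W\to D$ and has a fixed point in it. A unipotent group acting on $\AAA^1$ with a fixed point acts trivially. Hence $H$ acts trivially on $W$, and therefore $H$ is trivial. This has two consequences.

First, for $u\in U(\lambda)$ and $y\in D$ we have $uy=\lambda(t)u\lambda(t)^{-1}y\to y$. Hence $U(\lambda)$ is trivial, i.e., $\lambda$ is nonpositive on the weights of $T$ in $\Lie U$.

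Secondly, the identity component of the kernel of the action of $C(\lambda)$ on $D$ is a normal torus. It lies in $T$ and so equals $S$. Thus $C(\lambda)/S$ acts on $D$ with finite kernel, and
\[
d(C(\lambda)/S:D)\geqslant d(G:D)=\dim D-\dim T/S.
\]
By induction, some cocharacter $\lambda'$ of $T$ is positive on all weights of $T$ in $\Lie U$ that are orthogonal to $\lambda$. For $n\gg0$, the cocharacter $\lambda'-n\lambda$ is then positive on all weights of $T$ in $\Lie U$. \qed

\subsection{Non-affine groups}
In this subsection and the next, $G$ is any connected algebraic group. Let $\Gaff$ be its largest connected affine subgroup. By Chevalley's theorem, $G/\Gaff$ is an abelian variety; let $a$ be its dimension. Dividing by the kernel of an action makes it faithful, so the following reduces the computation of $m(G:X)$ to Theorem \ref{main}.

\begin{proposition}\label{nonaff}
Let $G$ act faithfully on an irreducible variety $X$. Then each of $d(G:X)$, $\md(G:X)$, $m(G:X)$ is obtained by subtracting $a$ from the corresponding number for $\Gaff$.
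\end{proposition}

\begin{proof}
Each stabilizer $G_x$ acts faithfully on $\mathcal O_x/\mathfrak m_x^n$ for $n\gg0$, and so is affine. Hence $G_x^0\subseteq\Gaff$ and $\dim Gx=\dim\Gaff x+a$. This proves the claims on $d$ and $\md$. Applied to all models, it also gives $m(G:X)\leqslant m(\Gaff:X)-a$.

Conversely, by \eqref{attain} there are a normal projective $\Gaff$-model $Y$ and a subvariety $D\subseteq Y$ of codimension at most one with $d(\Gaff:D)=m(\Gaff:X)$. If $D=Y$, we are done. So let $D$ be a divisor.

By \cite{Br22}, $X$ has a projective $G$-model, and $G\times^{\Gaff}Y$ exists as a normal $G$-variety. Apply Lemma \ref{zar} to the map $[g,y]\mapsto gy$ from $G\times^{\Gaff}Y$ to this model, and to the divisor $E=G\times^{\Gaff}D$. Then $E$ dominates a stable subvariety $D'$ of a $G$-model of $X$, with $\dim E-\dim D'\leqslant a$. By (M1),
\[
d(G:D')\geqslant d(G:E)-a=d(\Gaff:D)-a.\qedhere
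\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
An orbit closure $X$ has $d(G:X)=0$. It therefore suffices to prove that
\begin{gather}
m(G:G)\geqslant\dim U-\varepsilon(G),\label{low}\\
\md(G:X)-d(G:X)\leqslant\dim U-\varepsilon(G)\label{up}
\end{gather}
for every irreducible $G$-variety $X$.

We may assume that $G$ is affine. Indeed, $\Gaff$ has the same $U$ and $\varepsilon$. If $Y$ is a normal projective model of $\Gaff$, then $G\times^{\Gaff}Y$ is a model of $G$ with the same modality. Also, Proposition \ref{nonaff}, applied to the quotient of $G$ by the kernel of the action, shows that the left-hand side of \eqref{up} is the same for $G$ and $\Gaff$.

By Proposition \ref{prop}(c), $c(G:G)\geqslant\dim G-\dim B/N=\dim U$. So $m(G:G)\geqslant\dim U-1$ by Theorem \ref{main}. If $\varepsilon(G)=0$, then $U\subseteq U(\lambda)$ for some $\lambda$, and Proposition \ref{lower} gives
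\[
m(G:G)\geqslant\md(P(-\lambda):G)=\dim U(\lambda)\geqslant\dim U.
\]
This proves \eqref{low}.

Put $d=d(G:X)$. We first show that
\begin{equation}\label{crude}
m(G:X)\leqslant d+\dim U.
\end{equation}
Let $X'$ be any model. By Rosenlicht's theorem, there is an irreducible subvariety $Q\subseteq X'$ of dimension $d$ with $GQ$ dense. Put $Y=\overline{BQ}$. Since $G/B$ is complete, $GY=X'$. Hence, for every closed irreducible $G$-stable $Z\subseteq X'$, some component $Z_1$ of $Z\cap Y$ has $GZ_1$ dense in $Z$. By (M5), (V) for $T$, and the density of $TUQ$ in $Y$,
\[
d(G:Z)\leqslant d(T:Z_1)\leqslant d(T:Y)\leqslant\dim\overline{UQ}\leqslant d+\dim U.
\]
This proves \eqref{crude}. Applying it to $G\times G$ and $X\times X$, and using Theorem \ref{main} and Proposition \ref{prop}(b), we get $2c(G:X)-1\leqslant2d+2\dim U$. Hence $c(G:X)\leqslant d+\dim U$.

It remains to show that equality in \eqref{crude} forces $\varepsilon(G)=0$. In case of equality, $m(G:X)=c(G:X)$. Let $X^{\rm reg}$ be the open union of the $G$-orbits of maximal dimension. By Proposition \ref{upper}, applied to $X^{\rm reg}$, some cocharacter $\lambda$ of $T$ satisfies $\md(P(\lambda):X^{\rm reg})\geqslant d+\dim U$.

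On the other hand, by \eqref{dimP}, every $P(\lambda)$-orbit in $X^{\rm reg}$ has codimension at most $d+\dim U(-\lambda)$. So $\dim U(-\lambda)\geqslant\dim U$, and $TU(-\lambda)$ is a Borel subgroup. It is conjugate to $B$ by an element normalizing $T$. Since $-\lambda$ is positive on all weights of $T$ in $\Lie U(-\lambda)$, we conclude that $\varepsilon(G)=0$. This proves \eqref{up} and the theorem. \qed

\end{document}
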